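\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Ad}{\textnormal{Ad}}

\title[Relative Property T for arbitrary semidirect products]{Relative Kazhdan Property~T for arbitrary semidirect products: means, states and local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $G=H\ltimes N$ be a locally compact group. We show that $(G,N)$ fails Property~T exactly when $H$ preserves a state, concentrated at the trivial representation, on the multiplier algebra of the augmentation ideal of $C^*(N)$. For abelian $N$, this removes countable approximability from the criterion of Cornulier and Tessera and answers their question. When $N$ is a finitely generated module over a finitely generated commutative ring, and $H$ is finitely generated and acts linearly, we obtain a local-global principle: Property~T holds if and only if it holds after every unbounded specialization of the ring to a local field.
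\end{abstract}

\maketitle

\section{Introduction}

A pair $(G,N)$, where $N$ is a closed subgroup of a locally compact group $G$, has {\it Property~T} if no unitary representation of $G$ without non-zero $N$-invariant vectors has almost invariant vectors. Our general reference is \cite{BHV}.

Suppose that $G=H\ltimes A$ with $A$ abelian. If $A$ is a finite-dimensional vector space over a local field and $H$ acts linearly, then Property~T amounts to the absence of an $H$-invariant probability measure on the projective space $\PP(A^*)$; see M.~Burger \cite[Prop.~7]{Bur} and Y.~Cornulier \cite[Prop.~3.1.9]{Cor}. For general $A$, Y.~Shalom \cite[Theorem~5.5]{Sha} showed that the absence of an invariant mean on $\hat A-\{1\}$ is sufficient. Y.~Cornulier and R.~Tessera \cite[Theorem~1]{CT} then proved, for $\sigma$-compact $G$, that Property~T fails if and only if there is an invariant mean concentrated near $1$ which is {\it countably approximable}, that is, in the weak-star closure of a countable set of probability measures. They also gave a criterion by almost invariant measures, due in the discrete case to Burger \cite{Bur} and A.~Ioana \cite{Ioa}. They left open whether countable approximability can be dropped \cite[Remark~9]{CT}. Beyond the abelian case, I.~Chatterji, D.~Witte Morris and R.~Shah \cite{CMS} reduced nilpotent normal subgroups to their abelianization. M.~Mj and A.~Mondal \cite{MM} treated general normal subgroups when $H$ has Property~T.

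Our first theorem requires neither countable approximability, nor commutativity, nor $\sigma$-compactness. Let $\eps$ be the trivial character of the full group algebra $C^*(N)$, let $I$ be its kernel, and let $M(I)$ be the multiplier algebra of $I$. The action of $H$ on all these algebras is denoted by $\alpha$. Elements of $C^*(N)$ act as multipliers of $I$, and we say that a state $m$ of $M(I)$ is {\it concentrated at $1$} if $m(b)=\eps(b)$ for all $b\in C^*(N)$.

\begin{thm}\label{mainintro}
For every locally compact group $G=H\ltimes N$, the following are equivalent.
\begin{itemize}
\item[($\neg$T)] Property~T fails for $(G,N)$.
\item[(M)] Some $H$-invariant state of $M(I)$ is concentrated at $1$.
\item[(P)] There is a net $(\varphi_i)$ of normalized continuous positive definite functions on $N$ such that
\begin{itemize}
\item[(P1)] $\varphi_i\to1$ uniformly on compact subsets of $N$;
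\item[(P2)] the cyclic representation defined by $\varphi_i$ has no non-zero invariant vector;
\item[(P3)] $\|\varphi_i\circ\alpha_h-\varphi_i\|\to0$ in $C^*(N)^*$, uniformly for $h$ in compact subsets of $H$.
\end{itemize}
\end{itemize}
\end{thm}

The substance of the theorem is that (M) implies the other conditions. If $N=A$ is abelian, then $M(I)$ is the algebra of bounded continuous functions on $\hat A-\{1\}$, and we obtain a positive answer to the question of \cite{CT}.

\begin{cor}\label{ab}
Let $G=H\ltimes A$ be locally compact with $A$ abelian. Then $(G,A)$ fails Property~T if and only if
\begin{itemize}
\item[(M$'$)] $H$ preserves a mean on the Borel subsets of $\hat A-\{1\}$ that gives full mass to every neighbourhood of $1$.
\end{itemize}
Moreover, $(G,A)$ has Property~T if and only if there are $h_1,\dots,h_k\in H$, bounded continuous real functions $u_1,\dots,u_k$ on $\hat A-\{1\}$, and a neighbourhood $V$ of $1$, such that
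\begin{equation}\label{pingpong}
\sum_{j}\big(u_j(h_j\chi)-u_j(\chi)\big)\ge1\qquad\text{for all }\chi\in V-\{1\}.
\end{equation}
\end{cor}

Thus, whenever Property~T holds, it has a proof of ping-pong type. The next corollary was proved for abelian $N$ and $\sigma$-compact groups in \cite[Corollary~2]{CT}.

\begin{cor}\label{dense}
Let $H\ltimes N$ be locally compact, and let $H_1\to H$ be a continuous homomorphism of locally compact groups with dense image. Property~T for $(H\ltimes N,N)$ is equivalent to Property~T for $(H_1\ltimes N,N)$. If it holds, then it holds for $(\Gamma\ltimes N,N)$ for some finitely generated subgroup $\Gamma$ of $H$, taken with the discrete topology.
\end{cor}

G.~Dumas and I.~Vergara \cite{DV} recently proved the following for abelian and for nilpotent $N$.

\begin{cor}\label{ub}
Let $G=H\ltimes N$ be locally compact with $N$ amenable. If $(G,N)$ has Property~T, then every strongly continuous uniformly bounded representation of $G$ on a Hilbert space with almost invariant vectors has a non-zero $N$-invariant vector.
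\end{cor}

Our second theorem goes further for modules over rings. It replaces means by $\sigma$-additive measures on finite-dimensional projective spaces. Rings are unital, and local fields include $\mathbf R$ and $\mathbf C$.

\begin{thm}\label{locintro}
Let $R$ be a finitely generated commutative ring and $A$ a finitely generated $R$-module. Let $H$ be a finitely generated group acting $R$-linearly on $A$. Then the pair of discrete groups $(H\ltimes A,A)$ fails Property~T if and only if
\begin{itemize}
\item[(L)] for some local field $k$ and some ring homomorphism $R\to k$ with unbounded image, $H$ preserves a probability measure on $\PP(\Hom_R(A,k))$.
\end{itemize}
\end{thm}

By the criterion over local fields, this says that $(H\ltimes A,A)$ has Property~T if and only if $(H\ltimes A_k,A_k)$ has it for all such $R\to k$, where $A_k=k\otimes_RA$. Groups $A$ of finite rank were studied by T.~Fern\'os \cite{Fer} and C.~R.~E.~Raja \cite{Raj}, among others. For rings of higher dimension, the basic results concern elementary groups and are due to Shalom \cite{Sha2} and M.~Kassabov \cite{Kas}. We know of no earlier criterion of this kind for all $H$. Here is a sample application.

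\begin{cor}\label{ex}
Let $R$ be a finitely generated commutative ring and $n\ge3$. Let $H$ be a subgroup of $\SL_n(R)$ containing the image of $\SL_n(\mathbf Z)$, and $R_0$ the subring generated by the entries of its elements. Then $(H\ltimes R^n,R^n)$ has Property~T if and only if $R$ is a finitely generated $R_0$-module.
\end{cor}

The proof of Theorem~\ref{mainintro} solves a minimax problem locally and glues the solutions with a quasi-central partition of unity, in the manner of W.~Arveson \cite{Arv} and G.~Kasparov \cite{Ksp}. A related use of multiplier algebras, for amenable groupoids, appears in \cite{Ren}. For Theorem~\ref{locintro}, we push a mean forward to a compact space of negative definite functions, and then deform these functions equivariantly until they are homogeneous under $R$. Section~\ref{equi} states fuller versions of both theorems, including one for non-commutative rings, and discusses the remaining hypotheses. The proofs are in Section~\ref{proofs}.

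\section{Equivalent formulations by states and by projective spaces}\label{equi}

Let $H$ act on a $C^*$-algebra $B$ with norm continuous orbit maps. The action extends to $M(B)$, where the orbit maps are strictly continuous. We write $\UC_H(B)$ for the algebra of multipliers whose orbit map is norm continuous. Fix a left Haar measure on $H$. For $f\in L^1(H)$ and $y\in M(B)$, put
$$\alpha_f(y)=\int f(h)\alpha_h(y)\,dh,$$
the integral being taken in the strict topology. The operator $\alpha_f$ preserves $B$ and has norm at most $\|f\|_1$. By dominated convergence, it respects strict limits of bounded sequences. Functionals on $B$ are extended to $M(B)\subset B^{**}$ without change of norm or notation.

In a unitary representation of $N$, the vectors killed by $I$ are the invariant ones. Hence representations of $N$ without non-zero invariant vectors correspond to non-degenerate representations of $I$, and the functions satisfying (P2) are the states of $I$. Since $C^*(N)^{**}=\mathbf C\oplus I^{**}$, the norm in (P3) can be computed in $I^*$.

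Let $J$ be the cone of positive elements of $C^*(N)+\mathbf C1\subset M(C^*(N))$ killed by $\eps$. By Raikov's theorem \cite[Appendix~C]{BHV}, (P1) means that $\varphi_i\to\eps$ weak-star, or equivalently that $\varphi_i(c)\to0$ for all $c\in J$. A state of $C^*(N)$ has a unique state extension to $M(C^*(N))$. So a state of $M(I)$ concentrated at $1$ agrees with $\eps$ on all of $M(C^*(N))$.

\begin{thm}\label{main}
For every locally compact group $G=H\ltimes N$, Conditions ($\neg$T), (M) and (P) are equivalent to each other and to each of the following.
\begin{itemize}
\item[(MU)] Some state of $M(I)$ concentrated at $1$ is $H$-invariant on $\UC_H(I)$.
\item[(PC)] There is a net $(\varphi_i)$ of states of $I$ satisfying (P1), such that $\|\varphi_i\circ\alpha_f\|\to0$ for every real $f\in C_c(H)$ with integral zero.
\end{itemize}
\end{thm}

Now let $A$ be a countable abelian group. Conditionally negative definite functions $\psi$ on $A$ are taken real-valued with $\psi(0)=0$, so that $\sqrt\psi$ is symmetric and subadditive. Automorphisms act on them by $(h\psi)(a)=\psi(h^{-1}a)$. Let $\PP\mathcal N(A)$ be the set of rays $[\psi]=\mathbf R_{>0}\psi$ of {\it unbounded} such functions. We identify it with a Borel subset of $\mathbf R^A$ by enumerating $A$ and normalizing the first non-zero value of $\psi$ to be $1$.

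A {\it valued field} is a field with a non-trivial absolute value. A linear action on a finite-dimensional space over a complete valued field is {\it projectively bounded} if $\sup_h\|h\|\,\|h^{-1}\|<\infty$.

\begin{thm}\label{loc}
Let $R$ be a finitely generated ring, not necessarily commutative, and $A$ a finitely generated $R$-module. Let $H$ be any discrete group acting $R$-linearly on $A$. Then ($\neg$T) for $(H\ltimes A,A)$ is equivalent to
\begin{itemize}
\item[(N)] $H$ preserves a Borel probability measure on $\PP\mathcal N(A)$.
\end{itemize}
If $R$ is commutative, it is also equivalent to
\begin{itemize}
\item[(V)] there are a complete valued field $K$, a homomorphism $R\to K$ with unbounded image, a finite index subgroup $H_0$ of $H$, and a non-zero $H_0$-equivariant quotient $W$ of the vector space $K\otimes_RA$ on which $H_0$ is projectively bounded.
\end{itemize}
If in addition $H$ is finitely generated, it is equivalent to (L).
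\end{thm}

\begin{rem}
We do not treat non-split extensions, and for these no criterion depending only on the action can hold. The universal cover of $\textnormal{Sp}_4(\mathbf R)$ has Property~T \cite{BHV}, although it acts trivially on its infinite centre.
\end{rem}

\begin{rem}
For non-abelian $N$, the states in (M) cannot be replaced by means on the unitary dual. If $N$ is the real Heisenberg group of dimension $3$, then $(\SL_2(\mathbf R)\ltimes N,N)$ has Property~T by \cite{CMS}. Yet the classes of the Schr\"odinger representations are fixed by $\SL_2(\mathbf R)$ and accumulate at the trivial representation.
\end{rem}

\begin{rem}
Condition (N) does not characterize ($\neg$T) for all $A$, so the ring cannot be omitted from Theorem~\ref{loc}. Let $A=\mathbf F_2^{(\mathbf Z)}$, and let $H$ be generated by the shift and the groups $\GL(F)$, where $F$ ranges over finite coordinate subspaces. Then $H\ltimes A$ is finitely generated and amenable, so ($\neg$T) holds. By subadditivity, for every $\psi$ at least half of the non-zero $a\in F$ satisfy $4\psi(a)\ge\max_F\psi$. For a measure as in (N) and a fixed non-zero $a\in F$, this event would have probability at least $1/2$, by transitivity of $\GL(F)$. But these events decrease to the empty set as $F$ increases to $A$.
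\end{rem}

\section{Proofs of the theorems and corollaries}\label{proofs}

We begin with five lemmas, none of which involves Property~T. The first two serve for Theorem~\ref{main} and the other three for Theorem~\ref{loc}.

\begin{lem}\label{conv}
Let $m$ be a state of $M(B)$ that is $H$-invariant on $\UC_H(B)$. Then $m(\alpha_f(y))=0$ for all $y\in M(B)$ and all $f\in L^1(H)$ with integral zero.
\end{lem}
\begin{proof}
We have $\alpha_h\alpha_f=\alpha_{h\cdot f}$, where $h\cdot f$ is the left translate. Translation is continuous in $L^1(H)$, so $\alpha_f(y)\in\UC_H(B)$. Therefore $f\mapsto m(\alpha_f(y))$ is a bounded left-invariant functional on $L^1(H)$, hence a multiple of the integral.
\end{proof}

\begin{lem}\label{glue}
Suppose that $B$ is separable. Let $f_1,\dots,f_k\in C_c(H)$ be real, let $c\in M(B)$ be self-adjoint, and let $\delta>0$. Assume that
$$\sum_j\|\varphi\circ\alpha_{f_j}\|+\varphi(c)\ge\delta\qquad\text{for every state $\varphi$ of $B$.}$$
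Then there are self-adjoint $y_1,\dots,y_k\in M(B)$ with $\sum_j\alpha_{f_j}(y_j)+c\ge\delta/2$.
\end{lem}
\begin{proof}
We first construct a partition of unity. Let $Q$ be the union of the supports of the $f_j$, and $(v_n)$ an increasing approximate unit of $B$. In the $C^*$-algebra $C(Q,B)\oplus B$, the bounded sequence
$$\big(h\mapsto\alpha_h(v_n)-v_n,\ [v_n,c]\big)$$
tends to $0$ strictly, hence weakly. By Mazur's theorem, convex combinations of successive disjoint blocks of $(v_n)$ give an increasing approximate unit $(u_n)_{n\ge1}$ for which $\sup_Q\|\alpha_h(u_n)-u_n\|$ and $\|[u_n,c]\|$ are below any prescribed sequence of positive numbers.

Put $u_0=0$ and $d_n=(u_n-u_{n-1})^{1/2}$, so that $\sum d_n^2=1$ strictly. The square root is a uniform limit of polynomials on $[0,1]$, so we can arrange that
\begin{equation}\label{small}
\sum_{n\ge1}\Big(2\sum_j\|f_j\|_1\,\sup_{h\in Q}\|\alpha_h(d_n)-d_n\|+\|[d_n,c]\|\Big)\le\delta/4.
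\end{equation}

Next we solve the problem on each piece. Let $Y$ be the convex set of $k$-tuples of self-adjoint contractions in $B$. For $y\in Y$ put $z(y)=\sum_j\alpha_{f_j}(y_j)+c-\delta$. Let $\Omega$ be the weak-star compact convex set of positive functionals on $B$ of norm at most $1$. Fix $n$. For $\omega\in\Omega$, the functional $\omega(d_n\cdot d_n)$ is a non-negative multiple of a state, so the assumption gives
$$\sup_{y\in Y}\omega(d_nz(y)d_n)\ge0.$$
The expression $\omega(d_nz(y)d_n)$ is affine in each variable. It is continuous in $\omega$, because $d_nz(y)d_n\in B$. The minimax theorem thus provides $y^{(n)}\in Y$ with
$$d_nz(y^{(n)})d_n\ge-2^{-n}\delta/4.$$

Finally put $y_j=\sum_nd_ny_j^{(n)}d_n$. This series converges strictly, with partial sums of norm at most $1$. We have
$$\sum_j\alpha_{f_j}(y_j)+c-\delta=\sum_n\Big(\sum_j\alpha_{f_j}(d_ny_j^{(n)}d_n)+d_n^2(c-\delta)\Big).$$
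The $n$th term on the right differs in norm from $d_nz(y^{(n)})d_n$ by at most the $n$th term of \eqref{small}. So the left-hand side is at least $-\delta/4-\delta/4$.
\end{proof}

For the next lemma, let $A$ be a countable set with an action of a group $H$. Let $\DD\subset\mathbf R_+^A$ be a closed convex $H$-invariant cone. Suppose that there are a finite set $E\subset A$ and constants $C_a$ such that
\begin{equation}\label{base}
\psi(a)\le C_a\tau(\psi)\quad(\psi\in\DD,\ a\in A),\qquad\text{where }\tau(\psi)=\sum_{e\in E}\psi(e).
\end{equation}
Then the set $\PP\DD$ of rays of $\DD$, identified with $\{\tau=1\}$, is a compact metrizable space on which $H$ acts by homeomorphisms. We call $\DD$ {\it charged} if $H$ preserves a probability measure on $\PP\DD$. Taking weak-star limits shows that a decreasing intersection of charged cones is charged.

\begin{lem}\label{eigen}
Let $\DD$ be charged. Let $r:A\to A$ be an $H$-equivariant map such that $T\psi=\psi\circ r$ preserves $\DD$. Then $\{\psi\in\DD:T\psi=\rho\psi\}$ is charged for some $\rho\ge0$.
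\end{lem}
\begin{proof}
By \eqref{base} there is $C$ with $\tau(T\psi)\le C\tau(\psi)$ on $\DD$. For non-zero $\psi\in\DD$ and $t>0$, put
$$\psi_t=\sum_{n\ge0}\frac{t^n}{n!}T^n\psi\in\DD-\{0\},\qquad Z(t)=\tau(\psi_t).$$
The map $[\psi]\mapsto[\psi_t]$ is $H$-equivariant and jointly continuous in $[\psi]$ and $t$. The numbers $p_n=t^n\tau(T^n\psi)/(n!Z(t))$ form a probability distribution on the non-negative integers. Its mean is
$$b(t)=tZ'(t)/Z(t)=t\,\tau(T\psi_t)/\tau(\psi_t)\in[0,Ct],$$
and its variance is $tb'(t)$. For $a\in A$, define a continuous function on $\PP\DD$ by
$$D_a([\psi])=\Big(\frac{T\psi(a)}{\tau(\psi)}-\frac{\tau(T\psi)}{\tau(\psi)}\cdot\frac{\psi(a)}{\tau(\psi)}\Big)^2.$$
We have
$$T\psi_t-\frac{b(t)}t\psi_t=\frac1t\sum_n(n-b(t))\frac{t^n}{n!}T^n\psi.$$
So \eqref{base} and the Cauchy--Schwarz inequality give
$$D_a([\psi_t])\le\frac{C_a^2}{t^2}\Big(\sum_n|n-b(t)|\,p_n\Big)^2\le C_a^2\,\frac{b'(t)}t.$$
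Consequently, uniformly in $\psi$,
$$\frac1L\int_L^{2L}D_a([\psi_t])\,dt\le\frac{C_a^2\,b(2L)}{L^2}\le\frac{2CC_a^2}L.$$

Let $[\psi]$ be distributed according to an invariant probability measure, and let $t$ be independent and uniform in $[L,2L]$. The law of $[\psi_t]$ is invariant. Any accumulation point of these laws as $L\to\infty$ is supported on the compact set where all the $D_a$ vanish, which consists of the eigenrays of $T$. On this set the eigenvalue is a continuous $H$-invariant function. Choose $\rho$ in the support of its distribution, condition on the eigenvalue being within $1/n$ of $\rho$, and take an accumulation point as $n\to\infty$.
\end{proof}

The following is a variant of Furstenberg's lemma \cite{Fur}. Results of this type over complete fields are in \cite{BDL}; we give a direct proof.

\begin{lem}\label{furst}
Let $H$ act linearly on a finite-dimensional space $V$ over a separable complete valued field. Suppose that $H$ preserves a Borel probability measure $\sigma$ on the rays of non-zero seminorms on $V$. Then some finite index subgroup $H_0$ is projectively bounded on a non-zero $H_0$-equivariant quotient of $V$.
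\end{lem}
\begin{proof}
Fix a basis of $V$ and let $\|\cdot\|$ be the associated $\ell^1$-norm. Normalize each seminorm $\nu$ so that its values on the basis add up to $1$. Then $\nu\le\|\cdot\|$, and the rays form a compact metrizable space under pointwise convergence.

Choose a subspace $U$ of maximal dimension such that $\Omega_U=\{\nu:\nu|_U=0\}$ has positive measure. Then $U\ne V$. If $hU\ne h'U$, then $\Omega_{hU}\cap\Omega_{h'U}=\Omega_{hU+h'U}$ is null. Hence the stabilizer $H_0$ of $U$ has finite index. Let $W=V/U$, with the quotient norm, and $n=\dim W$. Condition $\sigma$ on $\Omega_U$. By maximality of $U$, each non-zero $w\in W$ satisfies $\nu(w)>0$ almost surely.

Let $\nu_1,\dots,\nu_n$ be independent with law $\sigma$. As long as the common kernel of $\nu_1,\dots,\nu_j$ in $W$ is non-zero, $\nu_{j+1}$ almost surely lowers its dimension. By Fubini's theorem, $\sum\nu_j$ is almost surely a norm on $W$. All norms on $W$ are equivalent, so the upper semicontinuous function $\inf_{w\ne0}\sum\nu_j(w)/\|w\|$ is almost surely positive. Choose $\delta>0$ such that it is smaller than $n\delta$ with probability less than $2^{-n}$. By independence,
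$$\sigma\{\nu:\nu(w)<\delta\|w\|\}<1/2\qquad\text{for every }w\ne0.$$

Let $w,w'$ be non-zero and $h\in H_0$. Each of the inequalities
$$\frac{\nu(w)}{\nu(w')}\le\delta^{-1}\frac{\|w\|}{\|w'\|},\qquad\frac{\nu(hw)}{\nu(hw')}\ge\delta\frac{\|hw\|}{\|hw'\|}$$
holds with probability greater than $1/2$. By invariance, their left-hand sides have the same law. Hence $\|hw\|/\|w\|\le\delta^{-2}\|hw'\|/\|w'\|$, that is, $\|h\|\,\|h^{-1}\|\le\delta^{-2}$ on $W$.
\end{proof}

The last lemma is a specialization argument of a kind familiar from the Tits alternative; compare \cite{BG}.

\begin{lem}\label{spec}
Let $D_0\subset D$ be finitely generated integral domains. Let $y\in D_0$ be invertible in $D$ but not in $D_0$. Then there is a homomorphism $\theta$ from $D$ to a non-archimedean local field with $|\theta|\le1$ on $D_0$ and $|\theta(y)|<1$.
\end{lem}
\begin{proof}
By \cite[Prop.~5.23]{AM}, there is a non-zero $f\in D_0$ such that every homomorphism from $D_0$ to an algebraically closed field that does not kill $f$ extends to $D$. Let $\mathfrak m$ be a maximal ideal of $D_0$ containing $y$. Then $f\in\mathfrak m$, since no homomorphism from $D$ to a field kills $y$.

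Let $\mathfrak q$ be maximal among the primes contained in $\mathfrak m$ and not containing $f$. The Noetherian local domain $(D_0/\mathfrak q)_{\mathfrak m}$ is not a field, and all its non-zero primes contain $f$. So it has only finitely many primes of height one, and by the principal ideal theorem it has dimension one. In a finitely generated domain all maximal ideals have the same height. Hence $D_0/\mathfrak q$ has dimension one, and its fraction field is a global field.

Choose a valuation ring of this field dominating $(D_0/\mathfrak q)_{\mathfrak m}$, and let $k_0$ be the completion. The map $D_0\to k_0$ has the required bounds and does not kill $f$. It extends to a map from $D$ to an algebraic closure of $k_0$, whose image lies in a finite extension of $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that
$$\text{($\neg$T)}\Rightarrow\text{(P)}\Rightarrow\text{(M)}\Rightarrow\text{(MU)}\Rightarrow\text{(PC)}\Rightarrow\text{($\neg$T)}.$$
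\begin{itemize}
\item ($\neg$T)$\Rightarrow$(P). Let $\pi$ have a net $(\xi_i)$ of almost invariant unit vectors and no non-zero $N$-invariant vector. The functions $\varphi_i=\langle\pi(\cdot)\xi_i,\xi_i\rangle$ on $N$ satisfy (P1) and (P2). They satisfy (P3) because $\|\varphi_i\circ\alpha_h-\varphi_i\|\le2\|\pi(h)\xi_i-\xi_i\|$.

\item (P)$\Rightarrow$(M). Take a weak-star accumulation point of $(\varphi_i)$ in $M(I)^*$.

\item (M)$\Rightarrow$(MU) is immediate.

\item (MU)$\Rightarrow$(PC). Suppose first that $N$ is not $\sigma$-compact. Consider $\bigoplus_L\ell^2(G/L)$, where $L$ ranges over the compactly generated open subgroups of $G$. It has almost invariant vectors. It has no non-zero $N$-invariant vector, since a finite $N$-orbit in some $G/L$ would make $N$ $\sigma$-compact. So ($\neg$T) holds, hence (P), which implies (PC).

Now let $N$ be $\sigma$-compact, let $m$ be as in (MU), and suppose that (PC) fails. As $J$ is stable under addition, there are real $f_1,\dots,f_k\in C_c(H)$ with integral zero, $c\in J$ and $\delta>0$ such that
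$$\sum_j\|\varphi\circ\alpha_{f_j}\|+\varphi(c)\ge\delta\qquad\text{for every state $\varphi$ of $I$.}$$
Let $H_0$ be a $\sigma$-compact open subgroup of $H$ containing the supports of the $f_j$. By the Kakutani--Kodaira theorem \cite[Theorem~3.7]{Com}, the group $H_0\ltimes N$ has a compact normal subgroup with second countable quotient. Let $K$ be the intersection of this subgroup with $N$.

The Haar probability measure of $K$ is an $H_0$-invariant central projection $p\in M(C^*(N))$, and $pC^*(N)\cong C^*(N/K)$ is separable. We have $m(p)=\eps(p)=1$ and $m(pc)=\eps(pc)=0$. Apply Lemma~\ref{glue} to the action of $H_0$ on $B=pI$, whose multiplier algebra is $pM(I)$. We get $y_j\in M(I)$ with
$$\sum_j\alpha_{f_j}(y_j)+pc\ge\frac\delta2\,p.$$
Applying $m$ and using Lemma~\ref{conv}, we obtain $0\ge\delta/2$, a contradiction.

\item (PC)$\Rightarrow$($\neg$T). Fix a non-negative $f_0\in C_c(H)$ with integral $1$. The functionals $\varphi_i'=\varphi_i\circ\alpha_{f_0}$ are states of $I$, as one sees on an approximate unit by Dini's theorem. They satisfy (P1). We have $\varphi_i'\circ\alpha_h=\varphi_i\circ\alpha_{f_0*\delta_h}$, and $h\mapsto f_0*\delta_h$ is continuous into $L^1(H)$. So the maps $h\mapsto\varphi_i'\circ\alpha_h$ are equicontinuous in norm. Since $f_0*\delta_h-f_0$ has integral zero, (PC) now gives (P3) for $(\varphi_i')$.

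We use the standard form \cite{Haa} of the von Neumann algebra $I^{**}$. It provides a faithful normal unital representation $\rho$ of $I^{**}$, a unit vector $\xi_\varphi$ representing each state $\varphi$ of $I$, and a homomorphism $h\mapsto U_h$ to the unitary group, such that
$$U_h\rho(x)U_h^*=\rho(\alpha_h(x)),\qquad U_h\xi_\varphi=\xi_{\varphi\circ\alpha_h^{-1}},$$
$$\|\xi_\varphi-\xi_{\varphi'}\|^2\le\|\varphi-\varphi'\|.$$
The restriction of $\rho$ to $I$ is non-degenerate. It therefore comes from a continuous unitary representation of $N$ without non-zero invariant vectors.

The vectors $\xi$ for which $h\mapsto U_h\xi$ is continuous form a closed subspace, which is stable under $U_H$ and $\rho(N)$. On this subspace, $nh\mapsto\rho(n)U_h$ is a continuous unitary representation of $G$. The vectors $\xi_{\varphi_i'}$ belong to the subspace, and they are almost invariant by (P1) and (P3).\qedhere
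\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{ab}]
Here $I=C_0(\hat A-\{1\})$, and its states are the regular probability measures on $\hat A-\{1\}$. A weak-star accumulation point of a net as in (P), taken in the dual of the bounded Borel functions, satisfies (M$'$). Conversely, a mean as in (M$'$) restricts to a state as in (M).

Inequality \eqref{pingpong} excludes (M$'$), so it implies Property~T. Conversely, assume Property~T. If $1$ is isolated, take $V=\{1\}$. Otherwise $q(u)=\limsup_{\chi\to1}u(\chi)$ is a sublinear functional on the bounded continuous real functions on $\hat A-\{1\}$. Suppose that $q\ge0$ on the span of the functions $u\circ h-u$. The Hahn--Banach theorem then gives a linear functional $m\le q$ vanishing on this span, and $m$ is a state as in (M). This is impossible, so some element of the span has $q<0$. A negative multiple of it gives \eqref{pingpong}.
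\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Condition (M) for $H$ implies (M) for $H_1$, which by density implies (MU) for $H$. This proves the first assertion. For finite $S\subset H$, the $S$-invariant states of $M(I)$ concentrated at $1$ form a weak-star compact set. If (M) fails, one of these sets is empty, and we take $\Gamma=\langle S\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ub}]
Let $\pi$ have almost invariant unit vectors $\xi_i$ and no non-zero $N$-invariant vector. By the Day--Dixmier theorem we may assume that $\pi|_N$ is unitary. Let $c=\sup_g\|\pi(g)\|$.

As in \cite{DV}, we renorm. The norm $\|\eta\|_*=\sup_g\|\pi(g)^*\eta\|$ is invariant under all $\pi(g)^*$, and it is uniformly convex by the parallelogram law. Let $\eta_i$ maximize $\textnormal{Re}\langle\xi_i,\cdot\rangle$ on its unit ball. The maximum is at least $1/c$, and it is almost attained at $\pi(g)^*\eta_i$. By uniform convexity, $\pi(g)^*\eta_i-\eta_i\to0$ uniformly on compact subsets of $G$.

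Define hermitian functionals on $I$ by
$$\omega_i(x)=\langle\pi(x)\xi_i,\eta_i\rangle+\langle\pi(x)\eta_i,\xi_i\rangle.$$
Then $2/c\le\|\omega_i\|\le2$. The first summand of $\omega_i(\alpha_h(x))$ equals $\langle\pi(x)\pi(h)^{-1}\xi_i,\pi(h)^*\eta_i\rangle$, and the second summand is the adjoint functional of the first. So $(\omega_i)$ satisfies (P3). Kosaki's inequality \cite{Kos} reads
$$\big\||\omega|-|\omega'|\big\|^2\le2\|\omega+\omega'\|\,\|\omega-\omega'\|.$$
It shows that the states $|\omega_i|/\|\omega_i\|$ satisfy (P3) too. Finally $|\omega_i|=\omega_i(s_i\,\cdot)$ for a contraction $s_i\in I^{**}$. Hence, for $n\in N$,
$$\big||\omega_i|(n-1)\big|\le\|\pi(n)\xi_i-\xi_i\|+\|\pi(n)\eta_i-\eta_i\|,$$
which gives (P1). So (P) holds, contradicting Property~T.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $x_1,\dots,x_d$ generate the ring $R$. Put $q=d+2$ and $x_0=q\cdot1\in R$. Let $E$ be a finite generating set of the module $A$.

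Let $\CC$ be the cone of conditionally negative definite functions $\psi$ on $A$ with $\psi(x_ia)\le q\psi(a)$ for all $a$ and $1\le i\le d$. It is closed, convex and $H$-invariant. It satisfies \eqref{base} by subadditivity of $\sqrt\psi$. Let $\CC_\infty$ be the closed convex invariant subcone defined by
\begin{equation}\label{expand}
\sum_{i=0}^d\psi(x_ia)\ge q\psi(a)\qquad\text{for all }a\in A.
\end{equation}
Since $q>d+1$, the non-zero elements of $\CC_\infty$ are unbounded.

\begin{itemize}
\item ($\neg$T)$\Rightarrow$(N). We show that $\CC_\infty$ is charged. For $\chi\in\hat A-\{1\}$, put
$$\psi_\chi(a)=\sum_wq^{-|w|}\,|\chi(wa)-1|^2,$$
where $w$ ranges over all words in $x_1,\dots,x_d$, including the empty one, and $|w|$ is the length. The series converges uniformly because $d<q$. We have
\begin{equation}\label{rec}
q\psi_\chi(a)=q|\chi(a)-1|^2+\sum_{i=1}^d\psi_\chi(x_ia).
\end{equation}
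So $\psi_\chi\in\CC-\{0\}$, and $\chi\mapsto[\psi_\chi]$ is a continuous equivariant map to $\PP\CC$. The image of a state as in (M) is an invariant state of $C(\PP\CC)$, that is, an invariant probability measure $\sigma$.

Fix $a\in A$. For $\chi$ close enough to $1$ we have
$$\psi_\chi(x_0a)\ge|\chi(a)^q-1|^2\ge q|\chi(a)-1|^2.$$
By \eqref{rec}, $\psi_\chi$ then satisfies the inequality in \eqref{expand} at $a$. Thus the continuous function $\big(q\psi(a)-\sum_{i=0}^d\psi(x_ia)\big)^+/\tau(\psi)$ on $\PP\CC$ pulls back to a function vanishing near $1$, and its integral against $\sigma$ is zero. Hence $\sigma$ is supported on $\PP\CC_\infty\subset\PP\mathcal N(A)$.

\item (N)$\Rightarrow$($\neg$T). By the theorems of Schoenberg and Bochner, $e^{-\psi}$ is the Fourier transform of a probability measure $\mu_\psi$ on $\hat A$, which depends continuously on $\psi$. Suppose that $\psi(a_n)\to\infty$. Then $\psi(a_n+b)\to\infty$ for every $b$, so the functions $\chi\mapsto\chi(a_n)$ tend weakly to $0$ in $L^2(\mu_\psi)$. Pairing them with the indicator of $\{1\}$ gives $\mu_\psi(\{1\})=0$.

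Let $\sigma$ be as in (N), viewed as a measure on normalized functions, and put
$$\mu_L=\int\frac1L\int_L^{2L}\mu_{e^{-s}\psi}\,ds\,d\sigma(\psi).$$
These measures satisfy (P2). They satisfy (P1) as $L\to\infty$, by dominated convergence. Write $h\psi=e^{c(h,\psi)}\psi'$ with $\psi'$ normalized. As $\psi\mapsto\psi'$ preserves $\sigma$, we get
$$\|h\mu_L-\mu_L\|\le\int2\min\big(1,|c(h,\psi)|/L\big)\,d\sigma(\psi)\to0.$$
So (P) holds.

\item ($\neg$T)$\Rightarrow$(V), for commutative $R$. The operators $T_r\psi(a)=\psi(ra)$, for $r\in R$, commute with $H$ and with each other. They preserve the charged cone $\CC_\infty$. Enumerate $R$, apply Lemma~\ref{eigen} to each $T_r$ in turn, and intersect the resulting cones. We obtain a function $r\mapsto|r|\ge0$ on $R$ such that
$$\DD=\{\psi\in\CC_\infty:\ \psi(ra)=|r|^2\psi(a)\text{ for all }r,a\}$$
is charged. Since $\DD\ne\{0\}$, this function is multiplicative and subadditive, with $|0|=0$ and $|1|=1$. By \eqref{expand}, $|x_i|>1$ for some $i$. The zero set of $|\cdot|$ is a prime ideal $\mathfrak p$, and $|\cdot|$ induces an absolute value on the fraction field $F$ of $R/\mathfrak p$. Let $K$ be the completion of $F$. It is separable, and the image of $R$ in $K$ is unbounded.

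For $\psi\in\DD$, the formula $\nu(a/s)=\sqrt{\psi(a)}/|s|$, with $s\notin\mathfrak p$, defines a seminorm on the finite-dimensional space $F\otimes_RA$. It extends uniquely by continuity to $K\otimes_RA$. The resulting map from $\PP\DD$ to the rays of non-zero seminorms is continuous and equivariant. So Lemma~\ref{furst} gives (V).

\item (V)$\Rightarrow$(L), for finitely generated $H$. Suppose first that $K$ is local. The image of $H_0$ in $\textnormal{PGL}(W)$ is relatively compact. So it preserves a probability measure on $\PP(W^*)\subset\PP(\Hom_R(A,K))$, and we average over $H/H_0$. This covers archimedean $K$, by Ostrowski's theorem.

Now let $K$ be non-archimedean, with valuation ring $\OO$. Choose a basis of $W$ inside the image of $A$, so that $W=K^n$. The group $\Ad(H_0)\subset\GL_{n^2}(K)$, given by conjugation on $\textnormal{End}(W)$, is bounded and finitely generated. The eigenvalues of its elements have absolute value $1$, so these elements are integral over $\OO$. Shirshov's theorem \cite[Chapter~13]{MR} states that a finitely generated algebra over a commutative ring, which satisfies a monic polynomial identity and in which all monomials in the generators are integral, is a finitely generated module. It applies to the $\OO$-span of $\Ad(H_0)$. Finitely generated torsion-free $\OO$-modules are free. Hence there is $P\in\GL_{n^2}(K)$ with $P\Ad(H_0)P^{-1}\subset\GL_{n^2}(\OO)$.

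Choose $x$ in the image of $R$ with $|x|>1$, and a finite symmetric generating set $S$ of $H_0$. Let $D_0\subset\OO$ be the ring generated by $y=1/x$ and the entries of the matrices $P\Ad(s)P^{-1}$, for $s\in S$. Let $D\subset K$ be generated by $D_0$, the image of $R$, the entries of $P^{\pm1}$, the entries of the matrices of $S$ on $W$, and the coordinates of the image of $E$ in $W$. Since $|y|<1$, the element $y$ is not invertible in $D_0$. Let $\theta:D\to k$ be given by Lemma~\ref{spec}.

The map $R\to D\to k$ is unbounded, as $|\theta(x)|>1$. The map $A\to D^n\to k^n$ is $R$-linear and $H_0$-equivariant, and its image contains the standard basis. The action of $H_0$ on $k^n$ by the matrices $\theta(h)$ is projectively bounded, because $\theta(P)\Ad(\theta(h))\theta(P)^{-1}$ has entries in $\theta(D_0)$. So (V) holds over the local field $k$, and the first case applies.

\item (L)$\Rightarrow$(N). The absolute value is conditionally negative definite on $k$. This is classical for $\mathbf R$ and $\mathbf C$, and in the ultrametric case it holds because balls around $0$ are subgroups. For non-zero $\ell\in\Hom_R(A,k)$, the function $a\mapsto|\ell(a)|$ is unbounded. Push the measure forward by $[\ell]\mapsto[\,|\ell|\,]$.

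\item (V)$\Rightarrow$($\neg$T), for arbitrary $H$. Condition (V) passes to subgroups. By the above, every finitely generated subgroup of $H$ satisfies ($\neg$T). Corollary~\ref{dense} concludes.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
Suppose that $R$ is not a finitely generated $R_0$-module. Every finitely generated $R_0$-submodule $B$ then has infinite index in $R$. The Haar measures of the annihilators of the subgroups $B^n$ are $H$-invariant and form a net as in (P).

Conversely, suppose that $R$ is finitely generated over $R_0$ and that (V) holds. We may take $H_0$ normal in $H$. The group $\SL_n(\mathbf Z)$ is irreducible on $K^n$. By Clifford's theorem, $K^n$ is a direct sum of irreducible $H_0$-modules $V_i$, all conjugate under $H$. One of them is a quotient of $W$, so $H_0$ is projectively bounded on each of them. Thus, up to a multiplicative constant, the norm of $h\in H_0$ on $V_i$ is at most $\lambda_i(h)=|\det(h|_{V_i})|^{1/\dim V_i}$.

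Grouping the $V_i$ according to the character $\lambda_i$, we get a decomposition of $K^n$ into blocks permuted by $H$. An elementary matrix fixes a hyperplane pointwise, so it permutes the blocks trivially or by a transposition. As $n\ge3$, it is a commutator in $\SL_n(\mathbf Z)$, so the permutation is trivial. By irreducibility there is only one block. Since the determinant is $1$, we get $\lambda_i=1$ for all $i$.

Hence $H_0$, and therefore $H$, is bounded in $\GL_n(K)$. As $H$ contains the image of $\SL_n(\mathbf Z)$, the field $K$ is non-archimedean. Then the additive span of $H$, which is the matrix ring $M_n(R_0)$, has bounded image. So $R_0$ and $R$ have bounded image in $K$, a contradiction.
\end{proof}

\end{document}
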